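\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\proofof}[1]{\medskip\noindent{\em Proof of #1:} }
\newcommand{\step}[1]{\smallskip\noindent{\bf step #1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Weighted anisotropic Sobolev inequalities:\\ arbitrary weights, exact range and best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

This article concerns Sobolev inequalities on cylinders in which the horizontal and the vertical derivatives carry different weights. We characterize the functions of the distance to the boundary that are admissible as weights. For powers of the distance we find the exact range of all parameters, and in an explicit part of this range we compute the best constant.

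Such inequalities were used by Caffarelli and C\'ordoba \cite{CC} in the regularity theory of phase transitions. Filippas, Moschini and Tertikas \cite{FMT} studied them systematically for $L^2$ gradients and power weights. They gave sufficient conditions in several regimes and left one interval of exponents open.

The inequalities are also related to Grushin type operators. In that setting, sufficient conditions of Muckenhoupt type appear in \cite{FGW} and \cite{MM}, and anisotropic spaces on the half space are studied in \cite{MNS}. For homogeneous weights on the whole space, the admissible exponents are described in Maz'ya's book \cite{M} and, in greater generality, in \cite{LY}, \cite{CMN} and \cite{GTT}. Sharp constants on the half space can be found in \cite{BGL}, \cite{CR}, \cite{Ng} and \cite{DSWZ}.

We begin with the notation. Let $1\le k<N$, $n=N-k$ and $x=(x',\lambda)\in\R^n\times\R^k$, and let $B_R=\{|x'|<R\}$. Let $\Omega\subset\R^k$ be a bounded Lipschitz domain (an interval if $k=1$) and $d=\operatorname{dist}(\lambda,\partial\Omega)$. We use the two classes
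\[
\mathcal D=C_0^\infty(B_1\times\Omega),\qquad \mathcal F=C_0^\infty(B_1\times\R^k).
\]
Functions in $\mathcal F$ are free on $B_1\times\partial\Omega$. An inequality with infinite right hand side is regarded as true. Unless otherwise stated,
\[
1\le p\le Q<\infty,\qquad \kappa:=\frac1p-\frac1Q .
\]
For power weights the answer is as follows.

\begin{theorem}\label{power}
Let $\alpha,\beta,\sigma\in\R$ and consider the inequality
\begin{equation}\label{pw}
\left(\int_{B_1\times\Omega}d^\beta|f|^Q\,dx\right)^{\frac pQ}\le C\int_{B_1\times\Omega}d^\alpha\left(|\nabla_{x'}f|^p+d^\sigma|\nabla_\lambda f|^p\right)dx .
\end{equation}
(i) It holds on $\mathcal D$ if and only if $N\kappa\le1$,
\begin{equation}\label{range}
\frac{p\beta}{Q}\ge\alpha+k\kappa\sigma-(1-N\kappa)(p-\sigma)_+ ,
\end{equation}
and we are not in the exceptional case
\begin{equation}\label{exc}
Q=p,\qquad\sigma<p,\qquad\beta=\alpha+\sigma-p=-1 .
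\end{equation}
(ii) It holds on $\mathcal F$ if and only if, in addition, $\beta>-1$ or $\alpha\le-1$.
\end{theorem}

The exponents $1\le Q<p$ are settled in the Remark of Section 4. The main inequality of \cite{FMT} has $p=2$ and $\beta=\alpha$. Then (\ref{range}) becomes $\kappa(2\alpha+k\sigma)\le(1-N\kappa)(2-\sigma)_+$, and we obtain

\begin{corollary}\label{cor}
Let $p=2$, $\beta=\alpha$ and $Q\ge2$. In either of the classes $\mathcal D$, $\mathcal F$, inequality (\ref{pw}) holds exactly for the following exponents.\\
(i) If $2\alpha+k\sigma\le0$, for $(N-2)Q\le 2N$.\\
(ii) If $2\alpha+k\sigma>0$ and $\sigma<2$, for
\begin{equation}\label{qcr}
Q\le Q_{cr}:=\frac{2D}{D-2},\qquad D:=N+\frac{2\alpha+k\sigma}{2-\sigma}.
\end{equation}
(iii) If $2\alpha+k\sigma>0$ and $\sigma\ge2$, for $Q=2$.
\end{corollary}

This contains Theorems 1.1, 1.2, 1.3 and 1.6 of \cite{FMT}, with no restriction on $\alpha$ and $\sigma$. Part (i) includes the interval $2<Q<Q_{cr}$, for $k=1$ and $2<\sigma<-2\alpha$, that was left open there. (That gap alone can also be closed by interpolating between its endpoints.)

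For $k=1$, $p=2$, $\sigma\ge2$ and $\beta=\alpha+\theta$, condition (\ref{range}) reads $\theta\ge\frac14(Q-2)(2\alpha+\sigma)$. It supplies the missing endpoint of Theorem 3.1 of \cite{FMT}, and it lowers the threshold of their Theorem 4.1 whenever $(N-2)Q<2N$. Parts of Theorem \ref{power} can be recovered by localizing the homogeneous inequalities quoted above. We derive it instead from a criterion that needs no homogeneity, doubling, monotonicity or Muckenhoupt condition.

Let $J\subset\R$ be an interval. A {\em condenser} in $J$ is a pair $(I,U)$, where $U$ is a relatively open interval of $J$ with compact closure in $J$, and $I\subset U$ is a compact interval. Each endpoint of $U$ that does not belong to $U$ determines a {\em gap}, namely the open interval between this endpoint and $I$. For a weight $b$ we write $b(U)=\int_Ub$ and
\[
\capa(I,U):=\sum_{\text{gaps }\Gamma}\ \|b^{-1/p}\|_{L^{p'}(\Gamma)}^{-p},\qquad p'=\frac p{p-1}.
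\]
We use the convention $0^0=\infty^0=1$. Our main result is

\begin{theorem}\label{main}
There is $\delta=\delta(\Omega)\in(0,1)$ with the following property. Let $w,a,b$ be positive Borel functions on $(0,\infty)$, bounded above and away from zero on compact sets. Set $J=(0,\delta)$ for the class $\mathcal D$ and $J=[0,\delta)$ for the class $\mathcal F$. Then
\begin{equation}\label{gen}
\left(\int_{B_1\times\Omega}w(d)|f|^Q\,dx\right)^{\frac pQ}\le C\int_{B_1\times\Omega}\left(a(d)|\nabla_{x'}f|^p+b(d)|\nabla_\lambda f|^p\right)dx
\end{equation}
holds on the given class if and only if $N\kappa\le1$ and
\begin{equation}\label{crit}
\sup\ \frac{w(I)^{p/Q}}{a(U)^{n\kappa}\,\min\{b(U),M\}^{(k-1)\kappa}\,M^{1-(N-1)\kappa}}<\infty,\qquad M:=a(U)+\capa(I,U).
\end{equation}
The supremum is over all condensers in $J$ with $a(U)<\infty$.
\end{theorem}

The proof rests on a result in codimension one in which every derivative has its own weight, and the weights may degenerate anywhere. It also gives the best constant up to a factor that does not depend on the weights.

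\begin{theorem}\label{flat}
Let $m\ge1$, $m\kappa\le1$ and $G=\prod_{i=1}^m(-R_i,R_i)$ with $0<R_i\le\infty$. Let $\mu$ be a $\sigma$-finite Borel measure on an interval $J$. Let $a_1,\dots,a_m,b$ be nonnegative measurable functions on $J$, with $b$ locally integrable in the interior of $J$. Denote by $C\in[0,\infty]$ the best constant in
\begin{equation}\label{fl}
\left(\int_{G\times J}|f|^Q\,dz\,d\mu(t)\right)^{\frac pQ}\le C\int_{G\times J}\Big(\sum_{i=1}^ma_i(t)|\partial_{z_i}f|^p+b(t)|\partial_tf|^p\Big)dz\,dt
\end{equation}
for Lipschitz functions with compact support in $G\times J$. Denote by $K\in[0,\infty]$ the best constant in
\begin{equation}\label{flc}
\mu(I)^{\frac pQ}\le K\Big(\capa(I,U)+\sum_{i=1}^mR_i^{-p}a_i(U)\Big)^{1-m\kappa}\prod_{i=1}^ma_i(U)^\kappa
\end{equation}
for condensers in $J$ with all $a_i(U)$ finite. Then $c^{-1}K\le C\le cK$, where $c=c(m,p,Q)$.
\end{theorem}

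With $R_i=\infty$ this is a criterion on the half space. It covers, with arbitrary weights, inequalities of the form treated in Theorems 1.4 and 1.7 of \cite{FMT}. It may be viewed as the counterpart, for anisotropic Sobolev inequalities, of the one dimensional criteria of Muckenhoupt \cite{Mu} and Oinarov \cite{O}.

Our last result concerns the exact constant at the largest exponent. For $\nu>0$ and $D=N+\nu$ we put
\begin{equation}\label{S}
S_\nu:=D(D-2)\left(\frac{\pi^{\frac{N-1}2}\,\Gamma(\frac{\nu+1}2)\,\Gamma(\frac D2)}{2\,\Gamma(D)}\right)^{\frac2D}.
\end{equation}

\begin{theorem}\label{best}
Consider (\ref{pw}) with $k=1$, $\Omega=(-1,1)$, $p=2$, $\beta=\alpha$, and with $B_R$ in place of $B_1$.\\
(i) Let $-2\alpha<\sigma<2$, $\nu=\frac{2\alpha+\sigma}{2-\sigma}$ and $Q=Q_{cr}$. Let $C(R)$ be the best constant on $C_0^\infty(B_R\times\R)$. There is a finite number
\[
R_*\ge\frac17\left(\frac{2-\sigma}2+\frac{\alpha+1}{N-1}\right)^{-1}
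\]
such that
\[
C(R)=\Big(\frac2{2-\sigma}\Big)^{\frac{2\nu}D}S_\nu^{-1}\qquad\text{for }0<R\le R_*,
\]
while $C(R)$ is strictly larger for $R>R_*$.\\
(ii) Let $N\ge3$, $2\alpha+\sigma\le0$ and $Q=\frac{2N}{N-2}$. For every $R$, the best constant on $C_0^\infty(B_R\times\Omega)$ is that of the Sobolev inequality in $\R^N$.
\end{theorem}

In particular, part (i) gives the best constant in Theorem 1.1 of \cite{FMT}, at $Q=Q_{cr}$, whenever $\frac{2-\sigma}2+\frac{\alpha+1}{N-1}\le\frac17$. We do not determine $R_*$ exactly. For $R>R_*$ we know $C(R)$ only up to the factor of Theorem \ref{flat}.

Several ideas in the proofs come from earlier work. The dyadic decomposition of level sets is due to Maz'ya \cite{M}. Deriving an interpolation inequality from a Sobolev inequality in more variables is an idea of Bakry, see \cite{BGL}. The converse passage, Proposition \ref{lift}, is akin to the vector valued embeddings of \cite{SS} and \cite{MV}, where all derivatives are measured in one space. In Section 5 we modify the Knothe--Gromov proof of the isoperimetric inequality \cite{MS}; for related problems on slabs see \cite{Mi}.

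Section 2 deals with codimension one and contains the proof of Theorem \ref{flat}. From it we deduce Theorem \ref{main} in Section 3. In Section 4 we evaluate the criterion for power weights, and Section 5 treats the best constants.

\section{Codimension 1 degeneracy; arbitrary weights}

In this Section $c$ denotes constants depending only on $m,p,Q$. For a Lipschitz function $g$ with compact support in $J$ we set
\[
\|g\|_\mu^Q=\int|g|^Qd\mu,\qquad\|g\|_i^p=\int a_i|g|^pdt,\qquad\|g\|_0^p=\int b|g'|^pdt+\sum_{i=1}^mR_i^{-p}\|g\|_i^p .
\]
Let $K_1$ be the best constant in
\begin{equation}\label{GN}
\|g\|_\mu^p\le K_1\,\|g\|_0^{p(1-m\kappa)}\prod_{i=1}^m\|g\|_i^{p\kappa},
\end{equation}
over those $g$ for which $\|g\|_0,\dots,\|g\|_m$ are finite.

\proofof{Theorem \ref{flat}} We compare both $K$ and $C$ with $K_1$.

\step{1} ($K\le K_1$). For a gap $\Gamma$ we have
\begin{equation}\label{gap}
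\inf\Big\{\int_\Gamma b|g'|^p:\ \int_\Gamma g'=1\Big\}=\|b^{-1/p}\|_{L^{p'}(\Gamma)}^{-p},
\end{equation}
and the infimum is unchanged if we require $0\le g'\in C_0^\infty(\Gamma)$. Indeed, H\"older's inequality gives the lower bound. Its converse gives almost minimizers $g'$ that are nonnegative, bounded and compactly supported. These can be mollified, because $b$ is locally integrable.

Hence, for each condenser and each $\epsilon>0$, there is a smooth $g$ with compact support in $U$, locally constant outside a compact subset of the gaps, such that
\begin{equation}\label{tent}
0\le g\le1,\qquad g=1\text{ on }I,\qquad\int b|g'|^p\le\capa(I,U)+\epsilon .
\end{equation}
We insert $g$ in (\ref{GN}) and let $\epsilon\to0$.

\step{2} ($K_1\le cK$). Fix $g$. For $j\in\mathbb Z$, let $U$ run over the components of $\{|g|>2^{j-1}\}$ that meet $\{|g|\ge2^j\}$, and let $I$ be the convex hull of $U\cap\{|g|\ge2^j\}$. This defines a family $\mathcal G_j$ of condensers. The intervals $I$ cover $\{|g|\ge 2^j\}$, so that
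\[
\|g\|_\mu^p\le\Big(\sum_j\sum_{\mathcal G_j}2^{(j+1)Q}\mu(I)\Big)^{\frac pQ}\le2^p\sum_j\sum_{\mathcal G_j}2^{jp}\mu(I)^{\frac pQ}.
\]
Summing a geometric series we find
\[
\sum_j\sum_{\mathcal G_j}2^{jp}a_i(U)\le\sum_j2^{jp}a_i(\{|g|>2^{j-1}\})\le2^{p+1}\|g\|_i^p .
\]
On a gap of a condenser in $\mathcal G_j$ we have $2^{j-1}<|g|<2^j$, and $|g|$ takes these two values at its ends. Thus all the gaps are disjoint, and (\ref{gap}) gives
\[
\sum_j\sum_{\mathcal G_j}2^{jp}\capa(I,U)\le2^p\int b|g'|^p .
\]
We now bound each $\mu(I)^{p/Q}$ by (\ref{flc}). The exponents there add up to one, so H\"older's inequality for sums yields (\ref{GN}) with constant $cK$.

\step{3} ($K_1\le cC$). Fix a nonzero $\phi\in C_0^\infty(-1,1)$. For finite $r_i\in(0,R_i]$, the function $f=g(t)\prod_i\phi(z_i/r_i)$ in (\ref{fl}) gives
\[
\|g\|_\mu^p\le cC\Big(\|g\|_0^p+\sum_ir_i^{-p}\|g\|_i^p\Big)\prod_ir_i^{p\kappa}.
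\]
Choose
\[
r_i=\frac{\|g\|_i+\epsilon}{\|g\|_0+\epsilon(1+\sum_jR_j^{-1})}\le R_i
\]
and let $\epsilon\to0$. The result is (\ref{GN}) with constant $cC$.

The remaining inequality $C\le cK_1$ is the next Proposition. \fin

\begin{proposition}\label{lift}
Inequality (\ref{GN}) implies (\ref{fl}) with $C=cK_1$.
\end{proposition}

\proofof{Proposition \ref{lift}} Suppose that the integral $E$ on the right of (\ref{fl}) is finite. Extend $f$ by zero to $\R^m\times J$, write $f(z)=f(z,\cdot)$ and set
\[
h(z)=\|f(z)\|_0+\sum_i\|\partial_{z_i}f(z)\|_i .
\]
By the Poincar\'e inequality in $z_i$, we have $\|h\|_{L^p(\R^m)}^p\le cE$, and $\|f(z)\|_i$ is finite for a.e.\ $z$. If $Q=p$ it is enough to integrate (\ref{GN}) in $z$. We therefore assume $0<\kappa<1$.

\step{1} (The case $p=1$). The function $H_i=\int_\R h\,dz_i$ does not depend on $z_i$, and $\|f(z)\|_i\le H_i$. Since $Q\kappa=Q-1$, (\ref{GN}) gives
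\[
\int\|f(z)\|_\mu^Qdz\le K_1^Q\int h^{Q(1-m\kappa)}\prod_iH_i^{Q-1}dz .
\]
If $m=1$ the last integral equals $\|h\|_{L^1}^Q$. If $m\ge2$ we note that $Q(1-m\kappa)+(m-1)(Q-1)=1$. H\"older's inequality and Gagliardo's inequality $\int\prod_iH_i^{1/(m-1)}\le\|h\|_{L^1}^{m/(m-1)}$ then bound the integral by $\|h\|_{L^1}^Q$.

\step{2} (The case $p>1$). Take $\phi\in C_0^\infty(-1,1)$ with integral one, and write $\phi_r=r^{-1}\phi(\cdot/r)$. Then $\psi:=\phi-\phi_2=\Psi'$ for some $\Psi\in C_0^\infty(-2,2)$, and $\psi_r=r(\Psi_r)'$. For $r\in(2^{\mathbb Z})^m$ let $f_r$ be the convolution of $f$, in $z$, with $\prod_i\psi_{r_i}(z_i)$.

Since $\sum_{|j|\le l}\psi_{2^j}=\phi_{2^{-l}}-\phi_{2^{l+1}}$, the sums of $f_r$ over $2^{-l}\le r_i\le2^l$ converge to $f$ at every point. By Fatou's lemma,
\[
\|f(z)\|_\mu\le\sum_r\|f_r(z)\|_\mu .
\]
Let $h_r(z)$ be the mean of $h$ over the box $\{\zeta:|\zeta_i-z_i|<2r_i\text{ for all }i\}$. Minkowski's inequality gives
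\[
\|f_r(z)\|_0\le c\,h_r(z),\qquad\|f_r(z)\|_i\le c\,r_ih_r(z),
\]
where for the second bound we first integrate by parts in $z_i$. Applying (\ref{GN}) to each $f_r(z)$ and summing, we obtain
\[
\|f(z)\|_\mu\le cK_1^{1/p}\sum_rh_r(z)\prod_ir_i^\kappa\le cK_1^{1/p}\int_{\R^m}h(\zeta)\prod_i|z_i-\zeta_i|^{\kappa-1}d\zeta .
\]
By the Hardy--Littlewood--Sobolev theorem, convolution with $|s|^{\kappa-1}$ maps $L^p(\R)$ into $L^Q(\R)$. We apply this in one variable at a time, using Minkowski's integral inequality. It follows that the last integral has $L^Q(\R^m)$ norm at most $c\|h\|_{L^p}$. \fin

\noindent{\bf Remark.} Step 3 of the proof of Theorem \ref{flat} and Proposition \ref{lift} make no use of the dimension of $J$. Thus (\ref{fl}) and (\ref{GN}) remain equivalent for arbitrary weights on any open subset of $\R^k$, with $\nabla_t$ in place of $\partial_t$.

\section{The case of codimension $k$ degeneracy}

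From now on $\lesssim$ and $\approx$ allow constants that depend on the data, but not on the function or the condenser.

Since the weights are arbitrary, we cannot replace $d$ by a comparable quantity. We therefore use $d$ itself as a coordinate. Near a point of $\partial\Omega$, after a rigid motion, $\Omega$ coincides with the epigraph $\Omega'=\{\lambda_k>\varphi(y)\}$ of a Lipschitz function of $y\in\R^{k-1}$. There $d$ coincides with the distance $d'$ to $\partial\Omega'$.

For some $c_0>0$, the set $\Omega'$ is mapped into itself by adding any vector of the ball with centre $he_k$ and radius $c_0h$, $h>0$. Hence
\[
c_0h\le d'(\lambda+he_k)-d'(\lambda)\le h,\qquad\lambda\in\overline{\Omega'} .
\]
As $d'$ is Lipschitz, $\lambda\mapsto(y,d'(\lambda))$ is a bi-Lipschitz map of $\overline{\Omega'}$ onto $\R^{k-1}\times[0,\infty)$.

By compactness we obtain $\delta\in(0,1)$ and finitely many bi-Lipschitz charts $(y,t)\in Y\times[0,\delta)$ of $\overline\Omega$ with $t=d$. Here $Y\subset(-1,1)^{k-1}$ is a cube centred at $0$, and the parts $\frac12Y\times[0,\delta)$ cover $\{d<\delta\}$. If $k=1$ the variable $y$ is absent. In particular, $\int_{\{d<\delta\}}\Phi(d)\,d\lambda\approx\int_0^\delta\Phi\,dt$ for all $\Phi\ge0$.

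\proofof{Theorem \ref{main}} Let $E$ denote the integral on the right of (\ref{gen}).

\step{1} (Necessity). Concentration at an interior point gives $N\kappa\le1$. Take a condenser with $a(U)<\infty$, and $g$ as in (\ref{tent}) with $\epsilon=a(U)$. Fix a nonzero $\phi\in C_0^\infty(B_1)$ and let $r=(a(U)/M)^{1/p}\le1$. For $f=\phi(x'/r)g(d)$ we have $E\lesssim r^nM$, and so (\ref{gen}) gives
\[
w(I)^{p/Q}\lesssim r^{np\kappa}M=a(U)^{n\kappa}M^{1-n\kappa}.
\]
This is the required bound if $k=1$ or $b(U)\ge M$.

Otherwise we work in one chart and multiply $f$ by $\eta(y/\rho)$, where $0\ne\eta\in C_0^\infty(Y)$ and $\rho=(b(U)/M)^{1/p}<1$. Now $E\lesssim r^n\rho^{k-1}M$, and therefore
\[
w(I)^{p/Q}\lesssim(r^n\rho^{k-1})^{p\kappa}M=a(U)^{n\kappa}b(U)^{(k-1)\kappa}M^{1-(N-1)\kappa}.
\]
These test functions are Lipschitz. They are smooth near $\partial\Omega$, where $g(d)$ is constant, and they vanish there if $J=(0,\delta)$. Away from $\partial\Omega$ the weights are bounded, so they can be mollified into the given class.

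\step{2} (Sufficiency). The Poincar\'e inequality in $x'$ gives $\int a(d)|f|^p\lesssim E$. On compact subsets of $\Omega$ the weights are comparable to constants. Hence the usual Sobolev inequality controls the part of the left hand side of (\ref{gen}) where $d\ge\delta/2$.

It remains to estimate $f$ on $B_1\times\frac12Y\times(0,\delta/2)$ in each chart. Let $F=\chi(t)f$, where $\chi$ is smooth, equals $1$ for $t\le\delta/2$ and vanishes for $t\ge3\delta/4$. Let $\bar F(x',t)$ be the mean of $F$ over $y\in Y$, and put
\[
H=\eta(y)(F-\bar F),\qquad\eta\in C_0^\infty(Y),\quad\eta=1\text{ on }\tfrac12Y .
\]
The energy $\int a(t)|\nabla_{x'}\cdot|^p+b(t)|\nabla_{y,t}\cdot|^p$ of $F$ is $\lesssim E$, because $b\lesssim a$ on the support of $\chi'$. The same is true of $\bar F$, by Jensen's inequality, and of $H$, by the Poincar\'e inequality on $Y$ for fixed $(x',t)$.

We now use Theorem \ref{flat} twice, with $d\mu=w\,dt$ and $R_i=1$. For $\bar F$ we take $m=n$ and $a_i=a$. For $H$ we take $m=N-1$, with $a_i=a$ for the $x'$--variables and $a_i=b$ for the $y$--variables. Replacing the minimum in (\ref{crit}) by $M$ gives (\ref{flc}) in the first case. Replacing it by $b(U)$ gives (\ref{flc}) in the second. Since $f=\bar F+H$ on the set in question, (\ref{gen}) follows. \fin

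\section{The case of power weights}

\noindent{\em Proof of Theorem \ref{power}:} We apply Theorem \ref{main} with $w=\tau^\beta$, $a=\tau^\alpha$ and $b=\tau^\gamma$, where $\gamma=\alpha+\sigma$. We may assume $N\kappa\le1$, so that $\vartheta:=1-(N-1)\kappa$ is positive. The denominator in (\ref{crit}) is $\min\{\Phi_1,\Phi_k\}$, where
\[
\Phi_j=a(U)^{n\kappa}\,b(U)^{(j-1)\kappa}\,M^{1-(n+j-1)\kappa}.
\]
The right hand side of (\ref{range}) equals $\alpha+k\kappa\max\{\sigma,p\}-(1-n\kappa)(p-\sigma)_+$. Thus, for fixed $n$, the hypotheses for a given $k$ imply those for $k=1$. For sufficiency it is therefore enough to prove, for every $k$, that
\begin{equation}\label{goal}
w(I)^{p/Q}\lesssim\Phi_k .
\end{equation}
Let $I=[s,t]$ and let $u_-<u_+$ be the endpoints of $U$. The gap $(t,u_+)$ is always present.

\step{1} (Short condensers: $u_+\le2u_-$). Put $\tau=u_+$, $\ell=|U|$ and $X=\tau^\sigma\ell^{-p}$. Then
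\[
w(I)\lesssim\ell\tau^\beta,\qquad a(U)\approx\ell\tau^\alpha,\qquad b(U)\approx\ell\tau^\gamma,\qquad\capa(I,U)\gtrsim\ell^{1-p}\tau^\gamma .
\]
Consequently
\begin{equation}\label{short}
\Phi_k\,w(I)^{-p/Q}\gtrsim\tau^{\alpha+k\kappa\sigma-p\beta/Q}\,X^{-\kappa}(1+X)^\vartheta .
\end{equation}
Since $X\ge\tau^{\sigma-p}$, we have
\[
X^{-\kappa}(1+X)^\vartheta\ge(1+X)^{1-N\kappa}\ge\tau^{-(1-N\kappa)(p-\sigma)_+}.
\]
Hence (\ref{range}) implies (\ref{goal}). If $I$ is the middle third of $U$ and $\ell=\frac12\tau^{\max\{1,\sigma/p\}}$, all these estimates are two sided. Letting $\tau\to0$ shows that (\ref{range}) is necessary.

\step{2} (Long condensers: $u_+>2u_-$, with $\sigma\ge p$). Let $\gamma_0=\alpha+(k-1)\kappa\sigma$. From $M\ge a(U)$ and H\"older's inequality we get $\Phi_k\ge\int_U\tau^{\gamma_0}d\tau$. Also (\ref{range}) and $\sigma\ge p$ give $(\beta+1)p/Q\ge\gamma_0+1$.

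Split $U$ into intervals $U_j$ whose endpoints have ratio between $2$ and $4$. On each of them $w(U_j)^{p/Q}\lesssim\int_{U_j}\tau^{\gamma_0}d\tau$. Since $p/Q\le1$, summation yields (\ref{goal}).

\step{3} (Long condensers, with $\sigma<p$). Condition (\ref{range}) now reads
\[
e^*:=(\beta+1)\frac pQ\ \ge\ e:=n\kappa(\alpha+1)+(k-1)\kappa(\gamma+1)+\vartheta(\gamma+1-p).
\]
For every $\tau\in(u_-,u_+]$, one of the intervals $(\tau/\sqrt2,\tau)$ and $(\tau,\sqrt2\,\tau)$ lies in $U$. Thus $a(U)\gtrsim\tau^{\alpha+1}$ and $b(U)\gtrsim\tau^{\gamma+1}$, which gives
\begin{equation}\label{long}
\Phi_k\gtrsim\tau^e\left(\frac{\capa(I,U)}{\tau^{\gamma+1-p}}\right)^{\vartheta},\qquad u_-<\tau\le u_+ .
\end{equation}

Suppose first that $\beta>-1$. Then $e^*>0$ and $w(I)^{p/Q}\lesssim t^{e^*}$, and we may assume $t>0$. If $\gamma>p-1$, the right gap gives $\capa(I,U)\gtrsim t^{\gamma+1-p}$. Taking $\tau=t$ in (\ref{long}) we obtain $\Phi_k\gtrsim t^e\ge t^{e^*}$. If $\gamma\le p-1$, the right gap gives
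\[
\capa(I,U)\gtrsim u_+^{\gamma+1-p}\,(t/u_+)^{e^*/\vartheta},
\]
where the last factor absorbs the logarithm that appears for $\gamma=p-1$. Taking $\tau=u_+$ we obtain $\Phi_k\gtrsim u_+^{e-e^*}t^{e^*}\ge t^{e^*}$.

Suppose next that $\beta\le-1$, so that $e\le e^*\le0$. We claim that $\gamma<p-1$. Otherwise $\alpha+1>\gamma+1-p\ge0$, and $e\le0$ forces $\kappa=0$, $\gamma=p-1$ and $\beta=-1$. This is the excluded case (\ref{exc}).

Moreover $u_->0$. This is clear for the class $\mathcal D$. For the class $\mathcal F$ it follows from $\alpha\le-1$ and $a(U)<\infty$. So the left gap $(u_-,s)$ is present, and it gives $\capa(I,U)\gtrsim s^{\gamma+1-p}$. If $\beta<-1$ we take $\tau=s$ in (\ref{long}) and find
\[
w(I)^{p/Q}\lesssim s^{e^*}\le s^e\lesssim\Phi_k .
\]
If $\beta=-1$ we take $\tau=t$ and use $t^e\ge1$ to find
\[
w(I)^{p/Q}=\big(\log(t/s)\big)^{p/Q}\lesssim(t/s)^{\vartheta(p-1-\gamma)}\lesssim\Phi_k .
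\]

\step{4} (The remaining necessary conditions). In the case (\ref{exc}) we have $\alpha>-1$. For $I=[\epsilon,\delta/4]$ and $U=(\epsilon/2,\delta/2)$, the quantity $M$ stays bounded as $\epsilon\to0$, while $w(I)\to\infty$. Hence (\ref{crit}) fails. Finally, for the class $\mathcal F$ with $\alpha>-1$, the condenser $I=[0,\delta/4]$, $U=[0,\delta/2)$ shows that $\beta>-1$ is necessary. \fin

\noindent{\bf Remark.} Let $1\le Q<p$ and $\beta_0=\min\{\alpha,\alpha+\sigma-p\}$. Then (\ref{pw}) holds on $\mathcal D$ if and only if
\[
\frac{\beta+1}Q>\frac{\beta_0+1}p .
\]
On $\mathcal F$ one must add the condition in Theorem \ref{power}(ii).

For sufficiency, choose $\beta_1>\beta_0$ with $(\beta_1+1)/p<(\beta+1)/Q$, and with $\beta_1>-1$ if $\beta>-1$. Then combine H\"older's inequality with Theorem \ref{power} for $Q=p$ and the weight $d^{\beta_1}$.

For necessity, fix $0\ne\chi\in C_0^\infty(1,2)$ and take $f=\phi(x')\sum_j2^{j(\beta_0+1)/p}\chi(2^jd)$, with $l$ consecutive large values of $j$. The right hand side of (\ref{pw}) is $O(l)$. If the strict inequality fails, the left hand side is $\gtrsim l^{p/Q}$, which is impossible for large $l$. The extra condition on $\mathcal F$ is seen to be necessary by taking $f=\phi(x')$.

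\section{The critical exponent; best constants}

We use the sharp inequality on the half space, see \cite{BGL}, \cite{CR}, \cite{Ng}. For $\nu>0$, $D=N+\nu$, $Q=\frac{2D}{D-2}$ and all compactly supported Lipschitz functions on $\R^N$,
\begin{equation}\label{half}
S_\nu\left(\int_{\{s>0\}}s^\nu|u|^Qdx'ds\right)^{\frac2Q}\le\int_{\{s>0\}}s^\nu|\nabla u|^2dx'ds,
\end{equation}
and the constant (\ref{S}) is optimal. We write $\Theta\rho^D/D$ for the $s^\nu$--volume of the upper half ball of radius $\rho$ centred at the origin. The $s^\nu$--area of its spherical boundary is then $\Theta\rho^{D-1}$.

\proofof{Theorem \ref{best}} We start with part (ii). In the variable $z=\int_0^\lambda(1-|\tau|)^\alpha d\tau$ the measure $d^\alpha dx$ becomes $dx'dz$, and the energy density becomes $|\nabla_{x'}f|^2+d^{2\alpha+\sigma}|\partial_zf|^2$. Since $d^{2\alpha+\sigma}\ge1$, the Sobolev inequality of $\R^N$ applies. Concentration at the origin, where $d=1$, shows that its constant cannot be improved.

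We turn to part (i). Let $L=\frac2{2-\sigma}$, and define $s\in(0,2L)$ by $ds=d^{-\sigma/2}d\lambda$. With $u(x',s)=f(x',\lambda)$ and
\[
\omega(s)=\min\{s,2L-s\}^\nu,
\]
we have $d^\alpha d\lambda=L^{-\nu}\omega\,ds$, and the energy density is $|\nabla u|^2$. Hence $L^{-2\nu/D}C(R)$ is the best constant in
\begin{equation}\label{cyl}
\left(\int_{B_R\times(0,2L)}\omega|u|^Q\right)^{\frac2Q}\le C\int_{B_R\times(0,2L)}\omega|\nabla u|^2 .
\end{equation}
Here we may take $u$ Lipschitz, with compact support in $B_R\times[0,2L]$. Indeed, replacing $s$ by $\min\{\max\{s,\epsilon\},2L-\epsilon\}$ changes both sides by $o(1)$ as $\epsilon\to0$. After that, smoothness in $s$ and in $\lambda$ can both be achieved by mollification.

Since (\ref{half}) is invariant under dilations, the best constant in (\ref{cyl}) is at least $S_\nu^{-1}$. The function $C(R)$ is nondecreasing and left continuous. The test functions $\phi(x'/R)$ show that $C(R)\gtrsim R^{2-2n/D}\to\infty$. Moreover
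\[
\frac D{nL}=\frac{2-\sigma}2+\frac{\alpha+1}{N-1}.
\]
It therefore remains to prove (\ref{cyl}) with $C=S_\nu^{-1}$ when $7DR\le nL$.

By approximation we may suppose that $u\ge0$ is piecewise affine. Replacing $u$ by $(u-\epsilon-\eta\cdot x')_+$ on $B_R\times[0,2L]$, for a generic $\eta$ with $|\eta|R<\epsilon$, we may also suppose that $\nabla_{x'}u\ne0$ a.e.\ on $\{u>0\}$.

For a.e.\ $\tau\in(0,\max u)$, the set $\{u>\tau\}$ is then polyhedral, with no horizontal face in $0<s<2L$. The volume $v(s)$ of its horizontal section is continuous and piecewise polynomial. Write $v=|B_1|r^n$, where $0\le r\le R$, and set $\varphi(v)=nv/r$, with $\varphi(0)=0$. Let $P(\tau)$ be the $\omega$--area of $\{u=\tau\}$. The coarea formula, the triangle inequality and the isoperimetric inequality in $\R^n$ give
\begin{equation}\label{P}
P(\tau)\ge\mathcal P(v):=\int_0^{2L}\sqrt{\varphi(v)^2+v'^2}\ \omega\,ds .
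\end{equation}
Let $V(\tau)=\int v\omega\,ds=\Theta\rho(\tau)^D/D$. Proposition \ref{iso} below gives $P(\tau)\ge\Theta\rho(\tau)^{D-1}$.

We conclude by Talenti's argument \cite{T}. Let $u^*$ be the radially decreasing function that equals $\tau$ at radius $\rho(\tau)$. It is Lipschitz, because $|V'|\ge P/\|\nabla u\|_\infty$. Its distribution for $s^\nu$ on the half space is that of $u$ for $\omega$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\int\omega|\nabla u|^2\ge\int_0^{\max u}\frac{P(\tau)^2}{|V'(\tau)|}\,d\tau\ge\int_0^{\max u}\frac{\Theta\rho^{D-1}}{|\rho'|}\,d\tau=\int_{\{s>0\}}s^\nu|\nabla u^*|^2 .
\]
Now (\ref{cyl}) follows from (\ref{half}). \fin

The isoperimetric estimate used above is the following.

\begin{proposition}\label{iso}
Assume $7DR\le nL$. Let $v=|B_1|r^n$ be continuous and piecewise polynomial on $[0,2L]$, with $0\le r\le R$. If $V=\int v\omega\,ds=\Theta\rho^D/D>0$, then $\mathcal P(v)\ge DV/\rho$.
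\end{proposition}

\proofof{Proposition \ref{iso}}

\step{1} (Rearrangement). Let $v^*$ be the nonincreasing function with the same distribution as $v$ for $\omega\,ds$. Define $s^*(y)$ by $\int_0^{s^*}\omega=\int_{\{v>y\}}\omega$. For all but finitely many $y\in(\min v,\max v)$, the set $Z=\{v=y\}$ is a finite subset of $(0,2L)$ on which $v'\ne0$, and
\begin{equation}\label{rear}
\omega(s^*)\Big|\frac{ds^*}{dy}\Big|=\sum_Z\frac\omega{|v'|},\qquad\omega(s^*)\le\sum_Z\omega .
\end{equation}
The identity follows by differentiation. For the inequality, let $e_1$ be the largest point of $Z$ in $(0,L]$, and let $2L-e_2$ be the smallest point of $Z$ in $(L,2L)$. We set $e_i=0$ if there is no such point. The interval $(e_1,2L-e_2)$ lies either in $\{v>y\}$ or in its complement. Hence
\[
\min\{s^*,2L-s^*\}^{\nu+1}\le e_1^{\nu+1}+e_2^{\nu+1},
\]
and so $\omega(s^*)\le e_1^\nu+e_2^\nu\le\sum_Z\omega$.

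By (\ref{rear}) we have $|ds^*/dy|\ge1/\|v'\|_\infty$, so $v^*$ is Lipschitz. The triangle inequality in $\R^2$ also gives
\[
\sum_Z\omega\sqrt{\frac{\varphi(y)^2}{v'^2}+1}\ \ge\ \omega(s^*)\sqrt{\varphi(y)^2\Big|\frac{ds^*}{dy}\Big|^2+1}.
\]
We integrate this in $y$. The intervals of constancy contribute equally to $\mathcal P(v)$ and $\mathcal P(v^*)$, so $\mathcal P(v)\ge\mathcal P(v^*)$. From now on $v$ is Lipschitz and nonincreasing.

\step{2} (Calibration). Let $h:[0,2L]\to[0,\rho]$ be absolutely continuous, and put $\xi=\sqrt{\rho^2-h^2}$. Since $\omega$ vanishes at both ends, the Cauchy--Schwarz inequality and an integration by parts give
\[
\rho\,\mathcal P(v)\ge\int\big(\xi\varphi(v)-hv'\big)\omega\,ds=\int_{\{v>0\}}\Big(\frac{n\xi}r+h'+\frac{h\omega'}\omega\Big)v\omega\,ds .
\]
It is thus enough to find $h$ such that
\begin{equation}\label{cal}
\frac{n\xi}r+h'+\frac{h\omega'}\omega\ge D\qquad\text{a.e.\ on }\{v>0\}.
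\end{equation}
If $\rho\ge DR/n$, then $h=0$ will do. Otherwise $7\rho<L$, and we first define $h$ on $[0,L]$ by
\[
|B_1|\int_0^{h(s)}(\rho^2-\zeta^2)^{\frac n2}\zeta^\nu d\zeta=\int_0^sv\omega .
\]
This is possible because the left hand side equals $V$ for $h=\rho$. Set $\Lambda=1+\frac{3(\nu+1)}{2n}$. Let $s_1$ be the first point of $[0,L]$ at which $\xi\ge\Lambda r$, or $s_1=L$ if there is none.

On $(0,s_1)$ we have $r>0$, hence $0<h<\rho$. There $h$ is of class $C^1$ and $\xi^nh^\nu h'=r^ns^\nu$. Since $n+1+\nu=D$, the weighted arithmetic--geometric mean inequality gives
\[
\frac{n\xi}r+h'+\frac{\nu h}s\ge D\Big(\frac{\xi^nh'h^\nu}{r^ns^\nu}\Big)^{\frac1D}=D,
\]
which is (\ref{cal}) on $(0,s_1)$. On the same interval $h^\nu h'\ge\Lambda^{-n}s^\nu$. Integrating, we find
\[
s_1\le\Lambda^{\frac n{\nu+1}}\rho\le e^{3/2}\rho<5\rho .
\]
In particular $s_1<L$, and so $\xi(s_1)\ge\Lambda r(s_1)$.

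For $s\ge s_1$ we redefine $h$ by
\[
h(s)=\Big(h(s_1)-\frac{\nu+1}2(s-s_1)\Big)_+ .
\]
This vanishes for $s\ge7\rho$, and in particular for $s\ge L$. Hence $h\omega'\ge0$. On $[s_1,2L]$ the function $\xi$ is nondecreasing and $r$ is nonincreasing, so that $\xi\ge\Lambda r$. The left hand side of (\ref{cal}) is therefore at least $n\Lambda-\frac{\nu+1}2=D$. \fin

\end{document}
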